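\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\subset}{\subseteq}

\title[Three monochromatic cycles]{Partitioning $2$-edge-coloured graphs into three monochromatic cycles: the conjectures of Pokrovskiy and Arras}
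\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pokrovskiy conjectured that every large $2$-edge-coloured graph on $n$ vertices with minimum degree at least $2n/3$ can be partitioned into three monochromatic cycles. Arras conjectured that it is enough to have $\deg(u)+\deg(v)\ge 4n/3$ for all non-adjacent vertices $u,v$. Both statements were known only with linear error terms. We prove both conjectures. The bounds are best possible up to an additive constant.

We also show that no Pósa-type condition of the form proposed by Arras can replace minimum degree $2n/3$, even if the cycles may miss $o(n)$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Lehel conjectured that the vertices of every $2$-edge-coloured complete graph can be partitioned into a red and a blue cycle. Here and throughout, the empty set, a vertex and an edge count as cycles. The conjecture was proved for large graphs by \L uczak, Rödl, and Szemerédi~\cite{LRS} and in full by Bessy and Thomassé~\cite{BT}.

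Much later work asks how far from complete the host graph may be. Balogh, Barát, Gerbner, Gyárfás, and Sárközy~\cite{BBG} conjectured that minimum degree $3n/4$ suffices. After approximate results in~\cite{BBG} and by DeBiasio and Nelsen~\cite{DN}, Letzter~\cite{Let} proved this for large $n$. Approximate versions under conditions on degree sums and degree sequences are due to Barát and Sárközy~\cite{BS} and to Arras~\cite{Arr}. For more colours, see~\cite{DP,KLLP}.

Below $3n/4$, a third cycle can be necessary. Pokrovskiy~\cite{Pok} conjectured that three monochromatic cycles suffice down to minimum degree $2n/3$. Allen, Böttcher, Lang, Skokan, and Stein~\cite{ABL} proved this for minimum degree $2n/3+o(n)$. Arras~\cite[Conjecture~1.3]{Arr} strengthened the conjecture by assuming only the Ore-type condition that non-adjacent vertices have degree sum at least $4n/3$. He showed that if these sums are at least $4n/3+o(n)$, then three disjoint monochromatic cycles cover all but $o(n)$ vertices.

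\subsection{Main results}
We prove the conjecture of Arras, with no error term in either the hypothesis or the conclusion.

\begin{theorem}\label{thm:main}
There is $n_0$ such that the following holds. If $G$ is a $2$-edge-coloured graph on $n\ge n_0$ vertices and $\deg(u)+\deg(v)\ge 4n/3$ for all distinct non-adjacent vertices $u,v$, then $V(G)$ can be partitioned into three monochromatic cycles.
\end{theorem}

Pokrovskiy's conjecture is a special case.

\begin{corollary}
Every $2$-edge-coloured graph on $n\ge n_0$ vertices with minimum degree at least $2n/3$ can be partitioned into three monochromatic cycles.
\end{corollary}

A known example with minimum degree $2n/3-2$ needs four cycles; see Section~\ref{sec:constructions}.

Arras~\cite[Problem~1.5]{Arr} also asked for a Pósa-type version. Call $(x,y)\in[0,1]^2$ \emph{admissible} if the following holds for every $\beta>0$ and all large $n$. Whenever the degree sequence $d_1\le\dots\le d_n$ of a $2$-edge-coloured graph satisfies $d_i>i+(x+\beta)n$ for $1\le i<yn$, three disjoint monochromatic cycles cover at least $(1-\beta)n$ vertices. An admissible pair with $x+y=2/3$ would relax the minimum degree condition, and Arras suggested $(1/2,1/6)$. There is no such relaxation.

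\begin{proposition}\label{prop:posa}
If $x<2/3$ and $x+y<\min\{3/4,\,1-x/2\}$, then $(x,y)$ is not admissible. In particular, no pair with $x+y=2/3$ and $y>0$ is admissible.
\end{proposition}

\subsection{Open problems}
Our proof gives no explicit $n_0$, and we do not determine the best additive constant in Theorem~\ref{thm:main}. For degree sequences, Proposition~\ref{prop:posa} suggests the following question. The case $x=1/2$ follows from the theorem on two cycles in~\cite{Arr}.

\begin{problem}
Is $(x,1-3x/2)$ admissible whenever $1/2\le x<2/3$?
\end{problem}

\subsection{Methodology}
As in~\cite{ABL,Arr}, we look for three monochromatic components whose union has a perfect fractional matching in a robust way. Two difficulties arise under the exact Ore-type condition. The inequalities that yield these components can hold with equality. Moreover, a few vertices may have degree as low as about $n/3$, and these have to be covered too.

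We handle both by passing to the ultraproduct of a sequence of counterexamples. There, stability arguments become the study of equality cases, while single vertices and exact counts remain available. One embedding lemma, proved along the lines of~\cite{ABL}, gives a cycle partition unless there is an obstruction of one of three kinds: a set that does not expand, a vertex without neighbours in the chosen components, or parity.

The division into plain, mixed and split colourings is that of~\cite{Arr}, and several of our degree estimates, especially in Section~\ref{sec:split}, refine estimates from there. Four colourings require exact counting. Two of them already occur in~\cite{ABL}, as does the idea of joining two components by bridges. The hardest one resembles the extremal example. There we separate the components by Menger's theorem and use the exact degree condition to find the few edges that correct the imbalance between the parts.

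\subsection{Organisation of the paper}
Section~\ref{sec:notation} sets up the notation, Section~\ref{sec:constructions} contains the constructions, and Section~\ref{sec:tools} provides the tools for embedding cycles. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from four lemmas, which are proved in Sections~\ref{sec:plain}--\ref{sec:extremal}.

\section{Notation}\label{sec:notation}
The colours are red ($r$) and blue ($b$). We write $N(v)$ and $N_c(v)$ for the neighbourhood of $v$ and its neighbourhood in colour $c$, and $\deg(v,X)=|N(v)\cap X|$.

\subsection{Limit graphs}
Fix a non-principal ultrafilter on $\mathbb N$. A \emph{limit graph} $G$, with vertex set $V$, is the ultraproduct of a sequence of finite $2$-edge-coloured graphs whose orders tend to infinity. Thus a vertex is represented by a sequence of vertices, and an \emph{internal} set by a sequence of vertex sets. The order $n$ and the cardinalities $|X|$ of internal sets are represented by sequences of integers. A finite combinatorial statement about such objects holds if it holds for a set of indices in the ultrafilter. Paths, cycles and families of them are always internal. Hence theorems on finite graphs apply to $G$, and a partition of $G$ into three monochromatic cycles gives one in infinitely many terms of the sequence.

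For internal $X$, let $\mu(X)$ be the limit of $|X|/n$ along the ultrafilter. This extends to an atomless probability measure on $V$, the Loeb measure. Every measurable set differs from an internal set by a null set, and Fubini's theorem holds; see~\cite{ES}. We also use the \emph{minimum principle}: if an internally defined quantity has a positive limit for every vertex in an internal set, then these limits are bounded below by a positive constant. This holds because the minimum is attained in every term. The same applies to pairs of vertices and to internal subsets.

A set is \emph{positive} if it has positive measure, and two sets \emph{meet} if their intersection is positive. Equalities and inclusions of sets are meant up to null sets, except when we fix internal sets in order to count or cover vertices. A statement about \emph{typical} vertices holds outside a null set. Put $\ol X=V\sm X$ and
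\[
d_c(v,X)=\mu(N_c(v)\cap X),\qquad e_c(X,Y)=\int_X d_c(v,Y)\,d\mu(v)=e_c(Y,X).
\]
We omit $c$ when both colours are counted, and $X$ when $X=V$. A vertex $v$ \emph{sees} $X$ if $d(v,X)>0$, and is \emph{complete to} $X$ if $d(v,X)=\mu(X)$. A positive set $X$ is \emph{stable} if $e(X,X)=0$, and a \emph{clique} if its typical vertices are complete to it. We also use these words for a single colour.

\subsection{Components}
A set $X$ is \emph{closed} in colour $c$ if $e_c(X,\ol X)=0$. The closed sets form a $\sigma$-algebra. Its atoms, that is, the positive closed sets that do not split into two positive closed sets, are the \emph{components} of colour $c$ (compare~\cite{Jan}). There are at most countably many. The rest of $V$ splits into finitely many closed sets of arbitrarily small measure, so its typical vertices have $d_c(v)=0$. Thus a typical vertex with $d_c(v)>0$ lies in a component that contains $N_c(v)$.

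A vertex is \emph{attached} to a component if it sees the component in its colour. As $\mu$ is atomless, typical vertices of a component are attached to it. A component of colour $c$ is \emph{bipartite} if it splits into \emph{classes} $X,Y$ with $e_c(X,X)=e_c(Y,Y)=0$.

\section{Constructions}\label{sec:constructions}
For $k=1$ and $\ell=0$, the following graph is the known extremal example~\cite[Figure~1]{ABL}. It has $n=3m+6$ vertices and minimum degree $2n/3-2$.

\begin{construction}\label{con}
Let $k\ge1$ and $0\le\ell\le m$. Take disjoint sets with $|A|=m$, $|P|=|Q|=m+2k$, $|A_r|=|A_b|=k$ and $|D|=\ell$. The red edges are all pairs inside $A\cup A_r$, between $A\cup A_r$ and $P$, and inside $Q\cup D$. The blue edges are all pairs inside $A_b$, between $A_b$ and $A$, between $A\cup A_b$ and $Q$, inside $P$, and between $P$ and $D$.
\end{construction}

Any three disjoint monochromatic cycles miss at least $k$ vertices of this graph. Indeed, each cycle belongs to the red graph on $A\cup A_r\cup P$ or on $Q\cup D$, or to the blue graph on $A\cup A_b\cup Q$ or on $P\cup D$. Here we assign one-vertex cycles in $P$ to $P\cup D$, and those in $Q$ to $Q\cup D$. One of the four graphs receives no cycle. If it is the first or third, then $A_r$ or $A_b$ is uncovered. If it is the fourth, then the cycles cover at most $|A\cup A_r|=|P|-k$ vertices of $P$. The same argument applies to the second graph and $Q$.

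\begin{proof}[Proof of Proposition~\ref{prop:posa}]
Choose a rational $q\in[1/4,1/3)$ with $x<2q$ and $x+y<1-q$, and then a sufficiently small rational $\beta>0$. For suitable large $n$, use Construction~\ref{con} with $m=qn$, $k=2\beta n$ and $\ell=(1-3q-12\beta)n$. The $4\beta n$ vertices of $A_r\cup A_b$ have degree at least $2qn>(x+5\beta)n$. All others have degree at least
\[
2m+3k+\ell-1=(1-q-6\beta)n-1>(x+y+\beta)n.
\]
So the condition on the degree sequence holds, but any three disjoint monochromatic cycles miss at least $2\beta n$ vertices.
\end{proof}

\section{Tools for embedding cycles}\label{sec:tools}
In this section, no degree condition is imposed on the limit graph $G$.

\subsection{Matchings, paths and Hamilton cycles}
We use Tutte's theorem on perfect $b$-matchings; see~\cite[Chapter~31]{Sch}.

\begin{theorem}[Tutte]\label{thm:tutte}
Let $\Gamma$ be a finite graph and $b\colon V(\Gamma)\to\mathbb Z_{\ge0}$. There is $w\colon E(\Gamma)\to\mathbb Z_{\ge0}$ with $\sum_{e\ni i}w(e)=b(i)$ for all $i$ if and only if the following holds for every $T\subset V(\Gamma)$. If $S$ is the set of isolated vertices of $\Gamma-T$, then $\Gamma-T-S$ has at most $b(T)-b(S)$ components on which $b$ has odd sum.
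\end{theorem}

The next lemma will supply the sparse edges needed in the extremal case.

\begin{lemma}\label{lem:forest}
Consider a finite bipartite graph with classes $U,Y$, and let $0\le k\le|U|$. Suppose that for each $v\in U$ there are more than $2|U|$ vertices $y\in Y$ with $\deg(v)+\deg(y)\ge k+1$. Then there are disjoint non-trivial paths with all their ends in $Y$ that together contain exactly $k$ vertices of $U$.
\end{lemma}

\begin{proof}
Among such families with at most $k$ vertices in $U$, choose $F$ to maximise first the number $j$ of these vertices and then the number $p$ of paths. Suppose $j<k$, and take $v\in U\sm V(F)$. Every vertex of $U\sm V(F)$ has at most one neighbour outside $F$, and $F$ has at most $2j$ vertices in $Y$. So some $y\in Y\sm V(F)$ with $\deg(v)+\deg(y)\ge k+1$ has all its neighbours in $F$.

Each neighbour $u$ of $y$ is the centre of a three-vertex path of $F$. Otherwise we could increase $p$ by replacing an edge from $u$ to an inner vertex of its path with $uy$. So $\deg(y)\le p$. There are $j-p$ inner vertices of $F$ in $Y$. By the maximality of $j$, either $v$ has at most one further neighbour, or its further neighbours are exactly the two ends $a,a'$ of one path. In the second case $y$ has no neighbour $u$ on that path, as $yuava'$ would increase $j$. In both cases $\deg(v)+\deg(y)\le j+1\le k$, a contradiction.
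\end{proof}

\begin{lemma}\label{lem:ham}
Let $X,Y$ be disjoint positive internal sets with $|X|=|Y|$. Suppose that every vertex of each set sees the other set in colour $c$, and that almost every pair $(x,y)\in X\times Y$ is an edge of colour $c$ or satisfies $d_c(x,Y)+d_c(y,X)>\mu(X)$. Then $X\cup Y$ is spanned by a cycle of colour $c$.
\end{lemma}

\begin{proof}
Consider the bipartite graph of colour $c$ between $X$ and $Y$. Its minimum degree is at least $\alpha n$ for some constant $\alpha>0$. Joining $x\in X$ to $y\in Y$ when their degree sum exceeds $|X|$ does not affect Hamiltonicity~\cite{BC}. By assumption, this lets us join almost all pairs. All vertices outside a null set then have degree at least $|X|-\alpha n/2$, so we can join them to the whole opposite class. After that we can join all remaining pairs.
\end{proof}

We will repeatedly use the following simple operations. A path or cycle is \emph{null} if its vertex set is null.
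\begin{itemize}
\item A clique of colour $c$ contains null paths and cycles of colour $c$ of any order $\ell$ with $\ell/n\to0$. They can be found greedily, as can paths and even cycles between two positive sets that are complete to each other.
\item Let $U$ be a null internal set in which any two vertices, distinct or not, have a positive common neighbourhood in colour $c$. Then $U$ lies on a null cycle of colour $c$, obtained by inserting distinct common neighbours from outside $U$.
\item A \emph{handle} is a non-trivial monochromatic path whose ends have a positive common neighbourhood in its colour. To \emph{contract} disjoint handles with null union, replace each by a new vertex, joined in that colour to those common neighbours that lie on no handle. A monochromatic cycle with at least two vertices in the new graph expands to one in the old graph.
\end{itemize}

\subsection{From components to cycles}
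\begin{definition}
Let $\cF$ be a finite family of components of $G$.
\begin{enumerate}
\item A vertex is \emph{stranded} if it is attached to no member of $\cF$.
\item A pair $(S,T)$ of disjoint sets is \emph{tight} if $S$ is positive, $\mu(T)\le\mu(S)$, and $e_c(S\cap C,\ol T)=0$ for every $C\in\cF$, where $c$ is the colour of $C$. We then also call $S$ tight.
\item The \emph{blocks} of $\cF$ are the connected parts of the graph on $\cF$ in which members are adjacent if they meet. The \emph{cost} of $\cF$ is $|\cF|$ plus the number of blocks all of whose members are bipartite.
\end{enumerate}
\end{definition}

A tight set stays tight if we remove members of $\cF$, or add members that it does not meet. Components, tight sets and costs are unaffected by adding or deleting a null set of vertices. The proof of the next lemma uses the connected matching method of \L uczak~\cite{Luc}, with a balancing step as in~\cite{ABL}.

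\begin{lemma}\label{lem:embed}
Suppose that $\cF$ has no tight set and no stranded vertex. For each $C\in\cF$, let $x_C,y_C$ be attached to $C$, with all these vertices distinct. Then there are disjoint paths, one from $x_C$ to $y_C$ in the colour of $C$ for each $C\in\cF$, that cover all but at most $\cost(\cF)-|\cF|$ vertices.
\end{lemma}

\begin{proof}
Represent the members by internal sets, any two of which are disjoint unless they meet. Let $H_C$ consist of the edges inside $C$ that have the colour of $C$, and let $H=\bigcup_C H_C$. By the minimum principle, we can choose constants
\[
\eps\ll\theta\ll\delta\ll\lambda\ll\eta\ll\alpha\ll1/|\cF|,
\]
each sufficiently small in terms of those to its right, with the following properties.
\begin{enumerate}[(a)]
\item Every vertex $v$ has at least $\alpha n$ neighbours in some member $C(v)$ in its colour, where $C(x_C)=C(y_C)=C$. Members that meet share at least $\alpha n$ vertices.
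\item If $S,T$ are disjoint, $|S|\ge\alpha n/5$, and fewer than $\eta n^2$ edges of $H$ join $S$ to $\ol T$, then $|T|\ge|S|+\eta n$.
\item If $C$ is not bipartite, then deleting $\eta n^2$ edges cannot make $H_C$ bipartite.
\item Every cut of $H_C$ with at least $\lambda n$ vertices on each side has more than $4\delta n^2$ edges.
\end{enumerate}
The vertices with $v\notin C(v)$ form a null set. We now work in a large finite term of the sequence.

\emph{Step 1: the reduced graph.} Set aside the vertices with $v\notin C(v)$ and all $x_C,y_C$. Apply the degree form of the regularity lemma~\cite{KS} to both colours of $H$, refining the partition generated by $\cF$. We obtain a bounded number $k$ of clusters of the same even size that cover all but $2\eps n$ vertices. Let $\Gamma_C$ be the graph on the clusters inside $C$ whose edges are the $\eps$-regular pairs of density at least $\delta$ in $H_C$. Every vertex in a cluster is incident with at most $2\delta n$ edges of $H_C$ outside these pairs.

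By (d), some component $\Gamma'_C$ of $\Gamma_C$ covers all but $2\lambda n$ vertices of $C$. By (a), every cluster has degree at least $\alpha k/2$ in some $\Gamma_C$, and so lies in $\Gamma'_C$. Hence $\Gamma=\bigcup_C\Gamma'_C$ contains all clusters and has minimum degree at least $\alpha k/2$. Its components correspond to the blocks of $\cF$. Fewer than $\eta n^2$ edges of $H$ lie outside the pairs of the $\Gamma'_C$. So by (c), $\Gamma'_C$ is not bipartite if $C$ is not. Moreover,
\begin{equation}\label{eq:expand}
|N_\Gamma(S)|\ge|S|+\eta k\quad\text{for every non-empty independent set $S$ of $\Gamma$.}
\end{equation}
This follows from the minimum degree if $|S|\le\alpha k/4$, and from (b) otherwise. Assign each edge of $\Gamma$ to one $\Gamma'_C$ containing it.

\emph{Step 2: a perfect matching.} By \eqref{eq:expand}, Theorem~\ref{thm:tutte} applies with $b\equiv2$. So after halving every cluster, $\Gamma$ has a perfect matching $M$. Halving preserves \eqref{eq:expand}, connectedness and odd cycles, and we keep the notation. Delete equally many vertices from each cluster to make the pairs of $M$ super-regular. Now all clusters have the same size $m$, at most $5\eps n$ vertices lie outside them, and all pairs of $\Gamma$ are $5\eps$-regular of density at least $\delta/2$. The pairs of $M$ have minimum degree at least $\delta m/2$.

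\emph{Step 3: the exceptional vertices.} Consider the vertices $v\ne x_C,y_C$ outside the clusters with $C(v)=C$. Each has at least $\alpha n/2$ neighbours, in the colour of $C$, in the clusters of $\Gamma'_C$. By inclusion--exclusion, among any $\lceil4/\alpha\rceil$ of them there are two with at least $\eta n$ such neighbours in common. So they can be arranged in at most $4/\alpha$ sequences in which consecutive vertices have this property. Turn the sequences into paths by greedily inserting distinct common neighbours. We can do this for all $C$ using at most $\sqrt\eps m$ vertices of each cluster, since the clusters that reach this limit contain only $O(\sqrt\eps n)$ vertices.

\emph{Step 4: balancing.} For each $C$, list as \emph{pieces} first $x_C$, then the paths of Step~3, and then $y_C$. Each end of a piece has at least $\alpha m/2$ neighbours, in the colour of $C$, in some cluster of $\Gamma'_C$. Link these clusters for consecutive pieces by non-trivial walks in $\Gamma'_C$, the first of which uses every edge of $\Gamma'_C$. The total length of the walks can be bounded independently of $n$.

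Put $m'=\lfloor(1-\theta)m\rfloor$. Obtain $b(i)$ from $m-m'$ by subtracting the number of vertices of cluster $i$ used in Step~3 and the number of visits of the walks to $i$. If $b$ has odd sum on a component of $\Gamma$, correct this by adding an odd closed walk in some $\Gamma'_C$. If the block has only bipartite members, discard one unused vertex instead and lower $b$ accordingly. Now $(1-\eta/2)\theta m\le b(i)\le\theta m+1$ for all $i$.

The condition of Theorem~\ref{thm:tutte} holds for $T=\emptyset$ by parity. For $T\ne\emptyset$ we have $b(T)-b(S)\ge k$. This is clear if $S=\emptyset$, and follows from \eqref{eq:expand} otherwise. So we obtain weights $w$. Lengthen the walks by going back and forth $w(e)$ more times along each edge $e$ of $\Gamma$.

\emph{Step 5: embedding.} Realise the walks greedily as disjoint paths joining the pieces. At each step, choose an unused vertex that is adjacent to at least a $\delta/4$ fraction of the next target set. The target set is the next cluster or, at the end of a walk, the neighbourhood of the next piece in that cluster. Regularity permits this choice, as at most $2\theta m$ vertices of any cluster are ever in use.

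Exactly $m'$ vertices now remain in each cluster. For each pair of $M$, choose an edge $uv$ of our paths that runs in this pair. Together with $u$ and $v$, the remaining vertices of the two clusters form a balanced super-regular pair. By the blow-up lemma~\cite{KSS}, it has a Hamilton path from $u$ to $v$. Replace $uv$ by this path.
\end{proof}

Two components $C,C'$ of the same colour are \emph{linked} if there are two disjoint null paths of that colour, possibly single vertices, each with one end attached to $C$ and the other end attached to $C'$.

\begin{corollary}\label{cor:cycles}
Suppose that $\cF$ has no tight set. Then $G$ can be partitioned into at most
\begin{enumerate}
\item $\cost(\cF)$ monochromatic cycles if no vertex is stranded;
\item $\cost(\cF)-1$ monochromatic cycles if no vertex is stranded and two members of $\cF$ are linked;
\item $\cost(\cF)+1$ monochromatic cycles if there is a colour $c$ in which any two stranded vertices, distinct or not, have a positive common neighbourhood.
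\end{enumerate}
If $\cost(\cF)=|\cF|$, then none of these cycles is a single vertex.
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:embed} with each $x_Cy_C$ an edge in the colour of $C$. For (2), extend each linking path by a typical vertex of $C$ at one end and of $C'$ at the other. Delete the inner vertices of the extended paths, and use their ends as $x_C,y_C,x_{C'},y_{C'}$.

For (3), let $U$ be the set of vertices that have fewer than $\rho n$ neighbours in each member of $\cF$ in its colour. By the minimum principle for pairs, if $\rho>0$ is small enough, then any two vertices of $U$ have a positive common neighbourhood in colour $c$. If $U$ is null, cover it by a null cycle and apply (1) to the rest. Otherwise, a typical $u\in U$ has $N_c(u)$ inside a component $C$ of colour $c$, and every stranded vertex is attached to $C$. As $C$ is not tight, it meets a member of $\cF$. So adding $C$ to $\cF$ increases the cost by at most one, and (1) applies.
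\end{proof}

\section{Proof of the main result}\label{sec:main}
From now on, $G$ is a limit graph in which $\deg(u)+\deg(v)\ge4n/3$ for all distinct non-adjacent $u,v$. In particular, $d(v)\ge1/3$ for every vertex. We call $G$ \emph{good} if it has a partition into three monochromatic cycles. The first two parts of the following observation will be used without reference.

\begin{observation}\label{obs}
Let $X,Y$ be positive sets.
\begin{enumerate}
\item If $u$ does not see $Y$, then $d(u)+d(w)\ge4/3$ for typical $w\in Y$. If $e(X,Y)=0$, this holds for all typical $u\in X$ and $w\in Y$. In both cases $\mu(N(u)\cap N(w))\ge1/3$.
\item Typical vertices of a stable set have $d(v)\ge2/3$. So stable sets have measure at most $1/3$.
\end{enumerate}
Now let $(S,T)$ be tight for $\cF$, so that $\mu(T)\le1/2$. Let $M$ be the set of vertices that lie in both a red and a blue member of $\cF$.
\begin{enumerate}[resume]
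\item Typical vertices of $S$ see $\ol T$, and hence lie in a component outside $\cF$. In particular, $S$ does not meet $M$.
\item If $M\sm T$ is positive, then $d(s,\ol T)\ge1/3$ for typical $s\in S$.
\end{enumerate}
\end{observation}

\begin{proof}
If $e(X,Y)=0$, then any two positive subsets of $X$ and $Y$ contain a non-adjacent pair. This gives (1), and (2) is the case $X=Y$. A positive set of vertices of $S$ that do not see $\ol T$ would be stable with degrees at most $1/2$, which proves (3). For (4), we have $e(S,M\sm T)=0$, so typical $s\in S$ satisfy $d(s)\ge4/3-(1-\mu(S))\ge1/3+\mu(T)$.
\end{proof}

Split the set outside the red components, if it is positive, into finitely many positive sets of measure less than $1/3$. These sets and the red components are the \emph{rows}. Define the \emph{columns} in the same way for blue. A \emph{line} is a row or column, and a \emph{cell} is the intersection of a row and a column. The neighbourhood of a typical vertex lies in the union of its two lines. A line of measure at least $1/3$ is a component.

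\begin{lemma}\label{lem:two}
Two lines cover $V$.
\end{lemma}

\begin{proof}
Otherwise, König's theorem gives three positive cells $R_i\cap B_i$ in distinct rows and columns. For typical vertices $v_i$ in them, adding the three degree conditions gives
\[
2\le\sum_{i=1}^3 d(v_i)\le\sum_{i=1}^3\bigl(\mu(R_i)+\mu(B_i)-\mu(R_i\cap B_i)\bigr)<2.\qedhere
\]
\end{proof}

\begin{definition}
We call $G$ \emph{plain} if one line covers $V$, \emph{mixed} if it is not plain but a row and a column cover $V$, and \emph{split} otherwise. We call $G$ \emph{extremal} if $V$ has a partition into sets $A,P,Q$ of measure $1/3$ such that $A\cup P$ is a red component, $A\cup Q$ is a blue component, and $e_r(P,P)=e_b(Q,Q)=0$.
\end{definition}

\begin{lemma}\label{lem:plain}
If $G$ is plain, then it is good.
\end{lemma}

\begin{lemma}\label{lem:mixed}
If $G$ is mixed, then it is good or extremal.
\end{lemma}

\begin{lemma}\label{lem:split}
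If $G$ is split, then it is good.
\end{lemma}

\begin{lemma}\label{lem:extremal}
If $G$ is extremal, then it is good.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are arbitrarily large counterexamples. The ultraproduct of a sequence of them satisfies the degree condition and is not good. This contradicts Lemmas~\ref{lem:plain}--\ref{lem:extremal}.
\end{proof}

\section{One monochromatic component}\label{sec:plain}
In this section we prove Lemma~\ref{lem:plain}. We may assume that $R=V$ is a red component.

\subsection{No tight set}
Suppose first that $\{R\}$ has no tight set. Then $R$ is not bipartite. Let $U$ be the set of vertices with fewer than $n/7$ red neighbours.

If $U$ is positive, then it meets a blue component $B$. A stranded vertex for $\{R,B\}$ and a typical vertex of $U\cap B$ would have degree sum at most $(1-\mu(B))+(\mu(B)+1/7)<4/3$. So Corollary~\ref{cor:cycles}(1) applies to $\{R,B\}$.

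If $U$ is null, colour its non-edges blue, and partition $U$ into a red and a blue cycle by the theorem of Bessy and Thomassé~\cite{BT}. The ends of a non-edge in $U$ have a common blue neighbourhood of measure at least $1/3-2/7>0$. So we can replace each non-edge of the blue cycle by a blue path through its own new vertex outside $U$, using two such paths if the cycle is a single non-edge. The remaining vertices are spanned by a red cycle by Corollary~\ref{cor:cycles}(1).

\subsection{Choosing the blue components}
From now on, $\{R\}$ has a tight set. By Observation~\ref{obs}(3), each such set is covered by blue components. Call a blue component \emph{relevant} if it meets one. If $(S,T)$ is tight for $\{R\}$ and the blue component $B$ meets $S$, then
\begin{equation}\label{eq:TB}
N(s)\subset T\cup B\quad\text{for typical }s\in S\cap B.
\end{equation}

\begin{claim}\label{cl:small}
Let $(S,T)$ be tight for $\{R\}$, and suppose that all blue components meeting $S$ have measure at most $\beta<1/3$. Then $\mu(T)\ge2/3-\beta$. If $\beta=1/6$, then $\mu(S)=\mu(T)=1/2$ and $S$ is a union of three blue components. These are cliques of measure $1/6$ and are complete to $T$ in red.
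\end{claim}

\begin{proof}
Let $B$ meet $S$. If $S\subset B$, then typical vertices outside $T\cup B$ do not see $S$, and $4/3\le1-\mu(S)+\mu(T)+\mu(B)<4/3$. So $S$ meets another blue component $B'$. As $e(S\cap B,S\cap B')=0$, we get
\[
4/3\le\mu(T\cup B)+\mu(T\cup B')\le2\mu(T)+2\beta.
\]
For $\beta=1/6$, equality holds here and in \eqref{eq:TB}, which gives the stated structure.
\end{proof}

\begin{claim}\label{cl:stranded}
Let $B$ be relevant. Any two stranded vertices for $\{R,B\}$ have a positive common blue neighbourhood. Each of them is attached to every other blue component of measure greater than $1/6$.
\end{claim}

\begin{proof}
A stranded vertex $v$ has $d_r(v)=0$ and does not see $B$. By \eqref{eq:TB}, $d(v)\ge4/3-\mu(T\cup B)$. So its non-neighbours in $\ol B$ have measure at most $\mu(T\sm B)-1/3$. Since $\mu(T)\le1/2$, this is at most $1/6$, and also at most $\mu(T\sm B)/3\le\mu(\ol B)/3$.
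\end{proof}

\begin{claim}\label{cl:choice}
There is a set $\cB$ of at most two relevant components, including one of largest measure, such that $\{R\}\cup\cB$ has no tight set.
\end{claim}

\begin{proof}
First suppose that there are three blue components $B_1,B_2,B_3$ of measure $1/3$. It suffices to show that $R$ and some two of them have no tight set, as irrelevant ones can then be dropped. Otherwise, there are tight pairs $(S_i,T_i)$ for $\{R\}$ with $S_i\subset B_i$. Let $S_3$ be the smallest. Then $T_3$ does not contain both $S_1$ and $S_2$, say $S_1\sm T_3$ is positive. As $e(S_1\sm T_3,S_3)=0$, \eqref{eq:TB} gives $4/3\le2/3+\mu(S_1)+\mu(S_3)$. Hence $S_i=B_i$ for all $i$. Typical vertices therefore have degree at most $2/3$, and so exactly $2/3$. Thus $\mu(T_i)=1/3$ and $B_i$ is complete to $T_i$. If $T_i$ meets $B_j$, it follows that $T_j=B_i$ and then $T_i=B_j$. This divides three components into pairs, which is impossible.

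Now suppose that there are no three such components. Let $B_1$ be a largest relevant component. We may assume that $\{R,B_1\}$ has a tight set. Choose a tight pair $(S,T)$ for $\{R,B_1\}$ and a blue component $B_2$ meeting $S$ so that $\beta=\mu(B_2)$ is as large as possible. Suppose that $(S',T')$ is tight for $\{R,B_1,B_2\}$. All blue components meeting $S\cup S'$ have measure at most $\beta\le\mu(B_1)$. If $(B_1\cup B_2)\sm T'$ were positive, Observation~\ref{obs}(4) would give three blue components of measure $1/3$. So $B_1\cup B_2\subset T'$ and $\beta\le1/4$.

By Claim~\ref{cl:small}, $\mu(S)+\mu(S')+\mu(B_1)\ge4/3-\beta>1$. Neither $S$ nor $S'$ meets $B_1$, so $S\cap S'$ is positive. Its typical vertices have degree at most $\mu(T\cap T')+\beta$. Typical vertices of $S\cap B_2$ have degree at most $\mu(T\cup T')$. As $e(S\cap S',S\cap B_2)=0$, we get the contradiction $4/3\le\mu(T)+\mu(T')+\beta\le5/4$.
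\end{proof}

\subsection{Finding the cycles}
Take $\cB$ as in Claim~\ref{cl:choice} with as few members as possible.

\emph{Case 1: some member of $\{R\}\cup\cB$ is not bipartite.} By Claim~\ref{cl:stranded} and Corollary~\ref{cor:cycles}, $G$ is good if $|\cB|=1$ or if some member of $\cB$ has measure greater than $1/6$. Otherwise, every tight pair for $\{R\}$ has the structure in Claim~\ref{cl:small} with $\beta=1/6$. Take such a pair $(S,T)$ with $S$ meeting some $B_1\in\cB$. As $S$ is complete to $T$ in red, the only other possible tight set is $T$. By minimality, $\{R,B_1\}$ has a tight set, so $T$ is tight. Thus $S$ and $T$ both consist of three blue cliques of measure $1/6$, and typical vertices have degree $2/3$. It follows that every vertex has degree at least $2/3$.

The vertices with fewer than $n/7$ red neighbours form a null set and have $d_b(v)>1/2$. Cover them by a null blue cycle. Split the rest into two internal sets, equal to $S$ and $T$ up to null sets, so that every vertex sees the opposite set in red. Equalise their sizes by removing a null blue cycle from a clique in the larger one. Lemma~\ref{lem:ham} gives the third cycle.

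\emph{Case 2: all members of $\{R\}\cup\cB$ are bipartite.} Let $X,Y$ be the classes of $R$, with $\mu(Y)\le1/2$. If $(S,T)$ is tight for $\{R\}$, then so is one of $(S\cap X,T\cap Y)$ and $(S\cap Y,T\cap X)$. Hence we only need to consider tight pairs whose two sets lie in opposite classes.

As $X$ is tight for $\{R\}$, some $B\in\cB$ meets $X$. Put $\beta=\mu(B\cap X)$. The classes of $B$ cut $B\cap X$ into two parts. A positive part is stable, so its typical vertices have neighbourhoods of measure at least $2/3-\mu(Y)\ge1/6$ in the other part. Hence both parts have measure at least $1/6$, and $\beta\ge1/3$. Typical vertices of the larger part have degree at most $\mu(Y)+\beta/2$. If a vertex $v$ does not see $B\cap X$, then $4/3\le d(v)+\mu(Y)+\beta/2\le1+\mu(Y)-\beta/2\le4/3$. In this situation,
\begin{equation}\label{eq:miss}
\mu(Y)=1/2,\qquad\beta=1/3,\qquad v\text{ is complete to }\ol{B\cap X}.
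\end{equation}

Suppose that $\{R,B\}$ has no tight set. A stranded vertex would give $\mu(Y)=1/2$ and $B\subset X$ by \eqref{eq:miss}, and then $Y$ would be tight. So Corollary~\ref{cor:cycles}(1) applies, with cost $3$.

We may therefore assume that $\cB=\{B,B'\}$ and that $\{R,B\}$ has a tight pair $(S,T)$. Then $S$ meets $B'$. By \eqref{eq:miss}, the set $X\sm B$ is null or is a blue clique that is complete to $Y$. As $B'$ is bipartite, $B'\subset Y$. So $S\subset Y$ and $T\subset X$. The classes of $B'$ are stable, so its typical vertices have $d(v)\ge2/3$ and $d_b(v)\le1/3$. Hence they have $d_r(v)\ge1/3$, and $\mu(S)\ge\mu(T)\ge1/3$. A typical vertex of $(B\cap X)\sm T$ would see neither $S$ nor its own part of $B\cap X$, and so have degree at most $1/2$, which is impossible. Also $X\sm B\subset T$, since $X\sm B$ is complete to $B'$ in red. Thus $T=X$, $S=Y$, $\mu(Y)=1/2$ and $B\subset X$.

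The roles of $(X,B)$ and $(Y,B')$ are now symmetric. Both $B$ and $B'$ have measure at least $1/3$, and all typical vertices have $d_r(v)\ge1/3$. Consequently, a tight set of $\{R\}$ inside one class has measure at least $1/3$, and typical vertices of the other class see it in red. So it is the whole class. If $X\sm B$ is positive, then it lies in a relevant non-bipartite component $B''$. The family $\{R,B'',B'\}$ has no tight set and, by Claim~\ref{cl:stranded}, no stranded vertex, so $G$ is good. Hence we may assume $B=X$ and, by symmetry, $B'=Y$.

By \eqref{eq:miss}, every vertex now sees both $X$ and $Y$. So a vertex with $d_r(v)=0$ is attached to both $B$ and $B'$. If there are two such vertices, then Corollary~\ref{cor:cycles}(2) applies to $\{R,B,B'\}$, which has cost $4$. So assume that there is at most one, $v$. Split all other vertices into internal sets, again called $X$ and $Y$ and changed only by null sets, so that each vertex sees the opposite set in red. We may assume $k=|X|-|Y|\ge0$.

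Any vertex $u$ attached to $B$ lies on null blue cycles of every even order $\ell\ge2$ with $\ell/n\to0$, with all other vertices in $X$. Indeed, $X$ contains a blue bipartite graph of positive density with one class in $N_b(u)$, and this graph has a subgraph of linear minimum degree. Using at most one such cycle and, if parity requires it, a single vertex, we cover $v$ (if it exists) and exactly $k$ vertices of $X$. As $1/3+1/3>1/2$, Lemma~\ref{lem:ham} gives a red cycle through all other vertices. This proves Lemma~\ref{lem:plain}.\qed

\section{Two monochromatic components of different colours}\label{sec:mixed}
\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Let the row $R$ and the column $B$ cover $V$. Put $A=R\cap B$, $P=R\sm B$ and $Q=B\sm R$, with measures $a,p,q$. Then $p,q>0$ and $e(P,Q)=0$. Typical vertices $u\in P$ and $w\in Q$ satisfy
\begin{equation}\label{eq:mixed}
N(u)\subset A\cup P,\qquad N(w)\subset A\cup Q,\qquad\mu(N(u)\cap N(w))\ge1/3.
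\end{equation}
So $a\ge1/3$, and $R$ and $B$ are components. Suppose that $G$ is not extremal. Exchanging the colours if necessary, we may assume that $p\le1/3$, and that $e_r(P,P)>0$ if $p=1/3$.

If $R$ and $B$ are both bipartite, then $N(u)\cap N(w)$ lies in one class of each and is stable. So in that case,
\begin{equation}\label{eq:bip}
\mu(N(u)\cap N(w))=1/3,\qquad N(u)\cup N(w)=V.
\end{equation}

\emph{Case 1: $\{R,B\}$ has no tight set.} A stranded vertex $v$ does not see $A$, and sees $Q$ only in red. Either it is complete to $Q$, or $d(v)\ge4/3-a-q=1/3+p$ and so $d(v,Q)\ge1/3>q/2$. Hence any two stranded vertices have a positive common red neighbourhood. By Corollary~\ref{cor:cycles}, $G$ is good unless $R$ and $B$ are both bipartite and there is a stranded vertex $v$.

In that case, typical vertices of the stable set $N(u)\cap N(w)\subset A$ have degree $2/3$. So $p+q\ge d(v)\ge2/3$, and $a=1/3$. By \eqref{eq:mixed}, $A$ is complete to $P\cup Q$. As $R$ and $B$ are bipartite, $e_r(P,P)=e_b(Q,Q)=0$. Then $(P\cup Q,A)$ is tight, a contradiction.

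\emph{Case 2: $\{R,B\}$ has a tight set.} Every such set lies in $P\cup Q$ and has measure at least $1/3$ by \eqref{eq:mixed}. By our assumption on $P$, it meets $Q$. By Observation~\ref{obs}(3), it meets a red component inside $Q$. Choose a tight pair $(S,T)$ and a red component $R'\subset Q$ meeting $S$ with $\mu(R')$ as large as possible. We check that Corollary~\ref{cor:cycles}(1) applies to $\cF=\{R,B,R'\}$ with cost $3$.

Suppose that $(S',T')$ is tight for $\cF$. Then $S'$ does not meet $R'$, and by the choice of $R'$, a typical $w\in S'\cap Q$ has
\[
d(w)\le\mu(T')+\mu(R')\le\mu(S')+\mu(R')\le p+q.
\]
With a typical $u\in P$, we get $4/3\le1+p$. So $p=1/3$ and equality holds throughout. Then $P\subset S'$, contrary to $e_r(P,P)>0$.

A stranded vertex does not see $A\cup R'$. Its degree sum with a typical vertex of $S\cap R'$ would be at most $(p+q-\mu(R'))+(1/2+\mu(R'))\le7/6$. So there is none.

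Finally, if $R$ and $B$ are bipartite, then $Q$ is a clique by \eqref{eq:mixed} and \eqref{eq:bip}. Hence $S\cap R'$ is a red clique, and $R'$ is not bipartite.
\end{proof}

\section{Two monochromatic components of the same colour}\label{sec:split}
In this section we prove Lemma~\ref{lem:split}. Suppose that $G$ is split and not good. By Lemma~\ref{lem:two}, we may assume that there are exactly two rows $R_1,R_2$. Each of them meets at least two of the columns $B_1,B_2,\dots$, as $G$ is not mixed.

\subsection{Component structure}
\begin{claim}
There are exactly two columns.
\end{claim}

\begin{proof}
Put $x_i=\mu(R_1\cap B_i)$ and $y_i=\mu(R_2\cap B_i)$. By considering common neighbourhoods,
\begin{equation}\label{eq:cross}
x_j+y_i\ge1/3\quad\text{whenever }i\ne j\text{ and }x_i,y_j>0.
\end{equation}

Suppose that some column meets only one row, say $R_2$. Then $y_i\ge1/3$ whenever $x_i>0$. So $R_1$ meets exactly two columns, say $B_1,B_2$. Consider $\cF=\{R_2,B_1,B_2\}$ and $M=R_2\cap(B_1\cup B_2)$. We have $\mu(M)\ge2/3$, so the positive sets $R_1$ and $W=R_2\sm M$ both have measure less than $1/3$. If $(S,T)$ were tight, a typical $s\in S$ would have $N(s)\sm T$ inside $R_1$ or inside $W$, contrary to Observation~\ref{obs}(4). A stranded vertex would not see $M$ and would have degree at most $1/3$. This is impossible, as typical vertices of $M$ have degree less than $1$. If $R_2$ and $B_1$ were bipartite, the common neighbourhood of typical vertices of $R_1\cap B_1$ and $W$ would be a stable subset of $R_2\cap B_1$ of measure at least $1/3$. Its typical vertices do not see $R_1\cap B_2$, so they would have degree less than $2/3$, which is impossible. So Corollary~\ref{cor:cycles}(1) shows that $G$ is good.

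Thus every column meets both rows. Suppose that there are at least three columns. Adding \eqref{eq:cross} cyclically over three of them, in both directions, shows that there are exactly three and that equality always holds. So $x_i=x$ and $y_i=y$ for all $i$, where $x+y=1/3$ and, say, $x\ge y$. Typical vertices of $R_1$ and $R_2$ have degrees at most $3x+y$ and $x+3y$, whose sum is $4/3$. Hence they are complete to both their lines. In each row, the three cells are therefore complete to each other in red. So $\{R_1,R_2\}$ is a family of components of cost $2$ with no tight set.

A stranded vertex has $d_r(v)=0$. Either it is complete to $R_2$, or $d(v)\ge3x+y\ge2/3$, in which case it sees $R_2$. So any two stranded vertices have a positive common blue neighbourhood, and $G$ is good by Corollary~\ref{cor:cycles}(3).
\end{proof}

Label the four cells cyclically as $X_1,\dots,X_4$, with indices modulo $4$, and now write $x_i=\mu(X_i)>0$. The lines are $L_i=X_i\cup X_{i+1}$, and their colours $c_i$ alternate. Considering common neighbourhoods again, we have $x_i+x_{i+2}\ge1/3$, and hence $x_i<2/3$, for all $i$. Similarly,
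\begin{equation}\label{eq:star}
d(u,X_{i+1})+d(w,X_i)\ge1/3\quad\text{for typical non-adjacent }u\in X_i,\ w\in X_{i+1}.
\end{equation}
In particular $e(X_i,X_{i+1})>0$, so all four lines are components. Let $\cF_i$ consist of the three lines other than $L_i$. For $j=i\pm1$, write $i\to j$ if the family consisting of the line $X_i\cup X_j$ has a tight pair $(S,T)$ with $S\subset X_i$ and $T\subset X_i\cup X_j$.

\begin{claim}\label{cl:arrow}
If $\mu(L_i)<2/3$, then $\cF_i$ has a non-bipartite member, and $i\to i-1$ or $i+1\to i+2$.
\end{claim}

\begin{proof}
Let $i=1$. A stranded vertex for $\cF_1$ has its neighbourhood in $L_1$. Comparing it with typical vertices of $X_3$ and $X_4$ gives $x_2\ge1/3$ and $x_1\ge1/3$. So there is none.

Let $Y_3\subset X_3$ consist of the vertices that see $X_2$, and $Y_4\subset X_4$ of those that see $X_1$. Both sets are positive. Suppose $e(Y_3,Y_4)=0$. Then $\mu(X_3\sm Y_3)+\mu(X_4\sm Y_4)\ge1/3$ by \eqref{eq:star}. Also by \eqref{eq:star}, $\mu(Y_j)\ge1/3$ whenever $X_j\sm Y_j$ is positive. So $\max\{x_3,x_4\}\ge2/3$ or $x_3+x_4\ge1$, both of which are false. Hence $e(Y_3,Y_4)>0$.

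If $L_2,L_3,L_4$ were all bipartite, we could therefore choose typical $v_j\in X_j$ such that $v_j$ and $v_{j+1}$ lie in opposite classes of $L_j$ for $j=2,3,4$. This gives the contradiction
\[
8/3\le\sum_{j=1}^4d(v_j)\le2\mu(L_1)+\mu(L_2)+\mu(L_3)+\mu(L_4)=2+\mu(L_1).
\]
So $\cF_1$ has cost $3$, and by Corollary~\ref{cor:cycles}(1) it has a tight pair $(S,T)$. We have $S\subset L_1$ by Observation~\ref{obs}(3). One of $(S\cap X_1,T\cap L_4)$ and $(S\cap X_2,T\cap L_2)$ is then as required.
\end{proof}

Call $X_i$ \emph{small} if $x_i<1/3$, and \emph{large} otherwise.

\begin{claim}\label{cl:cell}
Let $X_i$ be small. If $(S,T)$ witnesses $i\to j$, then $X_j\subset T$, and so $x_j\le x_i$. Moreover, we cannot have both $i\to i-1$ and $i\to i+1$.
\end{claim}

\begin{proof}
If $X_j\sm T$ were positive, \eqref{eq:star} would give $1/3\le\mu(T)+x_i-\mu(S)\le x_i$. Now let $(S,T)$ and $(S',T')$ witness both arrows. Then $\mu(S)+\mu(S')\ge x_{i-1}+x_{i+1}\ge1/3>x_i$. So $S\cap S'$ is positive. It is stable, but its typical vertices have degree at most $\mu(T)+\mu(T')\le2x_i<2/3$.
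\end{proof}

\begin{claim}
Possibly after reversing the cyclic order, $x_i=1/4$ and $e_{c_i}(X_i,X_i)=0$ for all $i$.
\end{claim}

\begin{proof}
Suppose that $X_1$ is large. By Claim~\ref{cl:cell}, no arrow leads from a small cell to a large one. If $X_2$ is large, then $X_3$ and $X_4$ are small, and Claim~\ref{cl:arrow} for $L_3$ gives such an arrow. So $X_2$ is small, and likewise $X_4$. If $X_3$ is small, then Claim~\ref{cl:arrow} for $L_2$ and $L_3$ gives $3\to4$ and $3\to2$, contrary to Claim~\ref{cl:cell}.

So $X_3$ is large, and $x_1=x_3=x_2+x_4=1/3$. Typical vertices of $X_1\cup X_3$ then have degree exactly $2/3$, so $X_1$ is a clique and is complete to $X_2\cup X_4$. Claim~\ref{cl:arrow} for $L_4$ and $L_1$ gives $1\to2$ and $1\to4$, with witnesses $(S,T)$ and $(S',T')$. Here $X_2\subset T$ and $X_4\subset T'$. As $X_1$ is a clique, $S$ does not meet $S'$. Hence $\mu(T)+\mu(T')\le1/3$, which forces $T=X_2$ and $T'=X_4$. But then $e(S,S')=0$, a contradiction.

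Thus all cells are small. By Claim~\ref{cl:arrow}, each line contains a cell with an arrow leaving that line. Each cell has at most one outgoing arrow. So all arrows have the same direction, say $i\to i+1$. By Claim~\ref{cl:cell}, all $x_i$ are equal and the witnesses are $(X_i,X_{i+1})$.
\end{proof}

\subsection{Four cells of equal size}
Typical vertices now have degree at most $3/4$. So every vertex has degree at least $7/12$ and sees at least three cells. Call a vertex a \emph{bridge} if it is attached to both lines of some colour. The family of all four lines has cost $4$, no tight set and no stranded vertex. By Corollary~\ref{cor:cycles}(2), there is at most one bridge of each colour.

Let $V_i$ be the set of vertices that do not see $X_{i+2}$ and see $X_{i-1}$ in colour $c_{i-1}$. A vertex that is not a bridge is attached to exactly $L_{i-1}$ and $L_i$ for some $i$, and so lies in $V_i$. Apart from bridges, $V_i$ consists of the vertices with fewer than $n/20$ neighbours in an internal representative of $X_{i+2}$. So the $V_i$ are disjoint internal sets, equal to the $X_i$ up to null sets.

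Call $z\in V_i$ \emph{awkward} if it does not see $X_{i+1}$ in colour $c_i$. Then $z$ is a bridge of colour $c_{i+1}$. So $V_i\cup V_{i+2}$ contains at most one awkward vertex. Either $|V_{i+1}|>|V_i|$ for some $i$, or all $V_i$ have the same size. We may therefore assume that $|V_2|\ge|V_1|$, with strict inequality if $V_1$ contains an awkward vertex.

Suppose that $z\in V_1$ is awkward. Typical vertices of $X_2$ have $d(v,X_3)\ge1/12$, so among any four of them there are two with a positive common neighbourhood in $X_3$. Hence there is a handle $wzw'$ of colour $c_2$ with $w,w'\in V_2$ whose contraction sees $X_3$. Contract it, and remove $z,w,w'$ from $V_1$ and $V_2$. We still have $|V_2|\ge|V_1|$.

By \eqref{eq:star} and Lemma~\ref{lem:ham}, a cycle of colour $c_1$ spans $V_1$ and $|V_1|$ vertices of $V_2$. Let $G'$ be the graph on the remaining vertices, which form $X_3\cup X_4$ up to a null set. We keep the normalisation of $\mu$. Typical non-adjacent $u,u'\in X_j$ satisfy $d(u,X_j)+d(u',X_j)\ge1/3>x_j$. So $X_3$ is a non-bipartite component of $G'$ of colour $c_2$.

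Consider the family $\{X_3,L_3\}$ in $G'$, which has cost $2$. If $(S,T)$ is tight and $S$ meets $X_j$, then $S\cap X_j$ is stable, so $\mu(T\cap X_j)\ge1/6>\mu(S\cap X_j)$. Hence there is no tight set. A stranded vertex does not see $X_3$, and does not see $X_4$ in colour $c_3$. It would be a vertex of $V_1$, and these have all been used. So Corollary~\ref{cor:cycles}(1) partitions $G'$ into two cycles, and $G$ is good. This proves Lemma~\ref{lem:split}.\qed

\section{The extremal colouring}\label{sec:extremal}
It remains to prove Lemma~\ref{lem:extremal}. Suppose that $G$ is extremal and not good. Typical vertices of $P$ and $Q$ have degree at most $2/3$, so they are complete to $A\cup P$ and $A\cup Q$, respectively. Thus $P$ is a blue clique and $Q$ is a red clique. The red components are $A\cup P$ and $Q$, and the blue components are $A\cup Q$ and $P$. A vertex of degree less than $2/3$ would have a typical non-neighbour in $P\cup Q$, so
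\begin{equation}\label{eq:mindeg}
d(v)\ge2/3\quad\text{for every vertex }v.
\end{equation}

\subsection{Separating the components}
The family of all four components has cost $4$, no tight set and no stranded vertex. So by Corollary~\ref{cor:cycles}(2), no two components are linked. Represent $A\cup P$ and $Q$ by disjoint internal sets of vertices attached to the respective red component. A minimal red path between these sets is null. By Menger's theorem, some vertex $z_r$ lies on all such paths. The other vertices thus split into two internal sides, equal to $A\cup P$ and $Q$ up to null sets, with no red edge between them. In the same way we obtain a vertex $z_b$ and two sides for blue.

Put $Z=\{z_r,z_b\}$, where possibly $z_r=z_b$. Intersecting the sides partitions $V\sm Z$ into four internal sets. From now on, $A,P,Q$ denote the three positive ones, and $D$ the null one. Let $Z_Q$ consist of the vertices of $Z$ that do not see $P$, and $Z_P$ of those that do not see $Q$. These sets are disjoint by \eqref{eq:mindeg}. Put
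\[
P^*=P\cup Z_P,\qquad Q^*=Q\cup Z_Q,\qquad t=\lceil n/3\rceil.
\]
Call a vertex of $P$ \emph{ordinary} if it has no neighbour in $Z_Q$, and a vertex of $Q$ \emph{ordinary} if it has none in $Z_P$. Typical vertices of $P\cup Q$ are ordinary. The following statements have no exceptional vertices.
\begin{enumerate}[(E1)]
\item There is no edge between $P$ and $Q$, or between $A$ and $D$. All $A$--$P$ and $Q$--$D$ edges are red. All $A$--$Q$ and $P$--$D$ edges are blue.
\item Only $z_r$ can have red neighbours in both $A\cup P$ and $Q\cup D$. Only $z_b$ can have blue neighbours in both $A\cup Q$ and $P\cup D$.
\item Every vertex of $P^*$ is complete to $A\cup P$, every vertex of $Q^*$ to $A\cup Q$, and every vertex of $D$ to $P\cup Q$.
\item Two non-adjacent vertices have at least $t$ common neighbours outside $Z$. This improves to $t+|Z_Q|$ if one of them is an ordinary vertex of $P$, and to $t+|Z_P|$ if one is an ordinary vertex of $Q$.
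\end{enumerate}
Here (E3) follows from \eqref{eq:mindeg}. For (E4), note that non-adjacent vertices have at least $4n/3-(n-2)$ common neighbours, hence at least $t+2$.

Ordinary vertices $u\in P$ and $w\in Q$ have $\deg(u)\le n-1-|Q^*|$ and $\deg(w)\le n-1-|P^*|$. So $|P^*|+|Q^*|\le2t-2$. Let $\eps_Q=|Z_Q\cap\{z_r\}|$ and $\eps_P=|Z_P\cap\{z_b\}|$. One of $|Q^*|+\eps_Q-\eps_P$ and $|P^*|+\eps_P-\eps_Q$ is at most $t-1$. Exchanging the colours if necessary, we may assume that
\begin{equation}\label{eq:m}
m:=|Q^*|+\eps_Q\le t-1+\eps_P.
\end{equation}
Let $K$ be the null set of vertices of $Q^*$ with at least $n/6$ blue neighbours in $Q$, and put $h=|K|$. By (E3), every vertex of $Q^*\sm K$ sees $Q$ in red.

\subsection{Covering \texorpdfstring{$Q$}{Q} by a blue cycle}
\begin{claim}\label{cl:Asmall}
We have $m\ge|A|+2h+1$.
\end{claim}

\begin{proof}
Suppose $m\le|A|+2h$. Choose a constant $0<\rho<1/20$ that is smaller than $d_r(z_r,P)$ if the latter is positive. Let $U$ be the null set of vertices of $A$ with fewer than $\rho n$ neighbours in $Q$. By \eqref{eq:mindeg}, these have $d_r(v,P)\ge1/3-\rho$. Put
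\[
X=(A\sm U)\cup K\cup\{z\in Z\sm Z_Q: d_b(z,Q)>0\},\qquad Y=Q^*\sm K.
\]
Every vertex of $X$ sees $Y$ in blue. By (E2) and (E3), every vertex of $Y$ other than $z_r$ sees $X$ in blue. If $z_r\in Y$ does not, then $\eps_Q=1$ and $z_r$ is complete to $A$ in red. In that case, contract a red handle $vz_rv'$ with typical $v,v'\in A$, and remove these three vertices from $X$ and $Y$. The new vertex is complete to $P$ in red. In either case,
\[
k:=|Y|-|X|\le m-2h-|A\sm U|\le|U|.
\]

If $k\le0$, remove from $X$ exactly $-k$ vertices of $A$ that each have at least $(1/3-\rho)n$ neighbours in $P$. If $k>0$, consider $v\in U$ and an ordinary non-neighbour $w\in Q\sm K$. Their common neighbours outside $Z$ lie in $A\cup Q$. By (E4) and \eqref{eq:m},
\[
\deg(v,Q\sm K)+\deg(w,U)\ge t+|Z_P|-h-|A\sm U|\ge m+1-h-|A\sm U|\ge k+1.
\]
For each $v$, there is a positive set of such $w$. So Lemma~\ref{lem:forest} gives disjoint blue paths that alternate between $Q\sm K$ and $U$, end in $Q\sm K$, and contain exactly $k$ vertices of $U$. Their ends are complete to $A$ in blue. Contract each path to a vertex of $Y$, which reduces $|Y|$ by $k$.

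Now $|X|=|Y|$, and Lemma~\ref{lem:ham} gives a blue cycle spanning $X\cup Y$. The remaining graph is the blue clique $P$ up to a null set. Consider a remaining vertex that does not see $P$ in blue. If it lies in $A\cup P^*\cup D$ or is the contracted red handle, then $d_r(v,P)\ge1/3-\rho$. Otherwise it lies in $Z\sm(Z_P\cup Z_Q)$ and was not put into $X$. It then sees both $P$ and $Q$ in red, so it is $z_r$, and $d_r(z_r,P)>\rho$. Hence any two such vertices have a positive common red neighbourhood in $P$. Corollary~\ref{cor:cycles}(3), applied to the family $\{P\}$, partitions the remaining graph into two cycles. So $G$ is good, a contradiction.
\end{proof}

\subsection{Covering \texorpdfstring{$A$}{A} by a red cycle}
As $A$ is small, we will instead use red cycles on $A\cup P$ and on $Q$, and a null blue cycle to balance $A$ and $P$. The next claim does not use \eqref{eq:m}, so it also holds with the colours exchanged.

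\begin{claim}\label{cl:balance}
Let $G'$ arise from $G$ by contracting red handles, and suppose that $d_r(v)>0$ for every vertex $v\ne z_b$ of $G'$. Then $G$ is good, provided that one of the following holds.
\begin{enumerate}
\item The vertex $z_b$ lies on a contracted handle, or $d_r(z_b)>0$, or $z_b$ sees $P$.
\item In $G'$, there is a blue path $L$ through $z_b$ with at most five vertices and both ends in $D$, and a vertex $v^*\notin L$ that is complete to $A\cup P$ in red.
\end{enumerate}
\end{claim}

\begin{proof}
Partition the vertices of $G'$ with $d_r(v)>0$ into internal sets $X,Y,W$, equal to $A,P,Q$ up to null sets, whose vertices see $P,A,Q$ in red, respectively. The remaining vertices of $D$ go to $W$, and in case (2) we put $v^*$ into $X$. Let $\Delta=|Y|-|X|$. It suffices to find a null blue cycle whose removal makes $\Delta=0$, and which contains $z_b$ if $z_b$ is a vertex of $G'$ with $d_r(z_b)=0$. Lemma~\ref{lem:ham} and Corollary~\ref{cor:cycles}(1) then give red cycles spanning what is left of $X\cup Y$ and of $W$.

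If $z_b$ need not be covered, take a cycle inside $Y$ when $\Delta\ge0$, and a cycle alternating between $X$ and $W$ when $\Delta<0$. Now suppose that $z_b$ has to be covered. By \eqref{eq:mindeg}, it sees $A\cup Q$ in blue. If $\Delta\le0$, take a cycle through $z_b$ with exactly $-\Delta$ vertices in $X$ and all further vertices in $W$. If $\Delta>0$ and $z_b$ sees $P$, take a cycle on $z_b$ and $\Delta$ vertices of $Y$. Otherwise (2) holds. Move $v^*$ to $Y$, so that $\Delta\ge3$. At most two vertices of $L$ lie in $X\cup Y$, and its ends are complete to $P$ in blue. So we can close $L$ by a non-empty blue path of the required order in $Y$.
\end{proof}

There is a vertex $v^*$ that is complete to $A\cup P$ in red. Otherwise, by \eqref{eq:mindeg}, every vertex with $d_b(v)=0$ sees both $A\cup P$ and $Q$ in red, and so equals $z_r$. Then Claim~\ref{cl:balance}(1), with the colours exchanged and $G'=G$, shows that $G$ is good.

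Let $U$ now be the null set of vertices of $A$ with fewer than $n/6$ neighbours in $P$. Every vertex outside $K\cup U$ has $d_r(v)>0$, except possibly a vertex of $Z\sm Z_Q$. An exceptional vertex sees both $P$ and $A\cup Q$ in blue, so it is $z_b$ and satisfies Claim~\ref{cl:balance}(1). It therefore suffices to cover $K\cup U$ by disjoint red handles. If $z_b\in K$, we may use a path $L$ as in Claim~\ref{cl:balance}(2) in place of its handle, provided that all paths avoid $v^*$. Note that $v^*\notin K\cup U\cup D$. If $z_b\in K$, we reserve $v^*$ and never use it.

Put $s=t+|Z_Q|-|A|$. By \eqref{eq:m} and Claim~\ref{cl:Asmall},
\begin{equation}\label{eq:s}
s\ge2h+2+|Z_Q|-\eps_P.
\end{equation}
Apply (E4) to $x\in Q^*$ and an ordinary vertex of $P$, and to $u\in P$ and any vertex of $Q$. This gives
\begin{equation}\label{eq:sparse}
\deg(x,P\cup D)\ge s\quad(x\in Q^*),\qquad\deg(u,D)\ge s-|Z_Q|\quad(u\in P).
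\end{equation}
By (E1) and (E3), a red path with both ends in $P$, or both ends in $D$, is a handle. We cover the vertices of $K$ in the following order. Each uses at most two vertices of $P$ and at most two of $D$.

First suppose $z_b\in K$. Then $z_b\in Z_Q$, so $\eps_P=0$ and $s\ge5$. Thus $z_b$ has four neighbours in $P\cup D$ other than $v^*$. Among them are two red neighbours in $P$, two red neighbours in $D$, or two blue neighbours. The first two cases give a red handle. In the third, we have a blue path with centre $z_b$. Extend each end that lies in $P$ by a new neighbour in $D$, of which it has at least $s-|Z_Q|\ge4$. This gives $L$.

Next suppose $z_r\in K$ and $z_r\ne z_b$. By (E2), all edges from $z_r$ to $P\cup D$ are red. If $z_b\in K$, then $s\ge8$ and at most five vertices of $P\cup D$ are used or reserved. Otherwise $s\ge4$ and none are. So $z_r$ has three available neighbours in $P\cup D$. Two of them lie in the same set and give a red handle.

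Each remaining vertex of $K$ lies in $Q$, so by \eqref{eq:sparse} it has at least $s\ge2h+1$ red neighbours in $D$. We greedily choose two unused ones for its handle.

Finally, let $P'$ consist of the vertices of $P$ that are neither used nor reserved. As we reserve $v^*$ only when $\eps_P=0$, we have $|P\sm P'|\le2h+1-\eps_P\le s-1$ by \eqref{eq:s}. Consider $v\in U$ and an ordinary non-neighbour $u\in P'$. Their common neighbours outside $Z$ lie in $A\cup P$. By (E4),
\[
\deg(v,P')+\deg(u,U)\ge(|A|+s)-|A\sm U|-(s-1)=|U|+1.
\]
For each $v$, there is a positive set of such $u$. So Lemma~\ref{lem:forest} with $k=|U|$ covers $U$ by disjoint red handles inside $U\cup P'$ with ends in $P'$. After contracting all the red handles, Claim~\ref{cl:balance} shows that $G$ is good. This proves Lemma~\ref{lem:extremal}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
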